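\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\tY}{\tilde{Y}}

\begin{document}
\title{The Sum Capacity of the Y-Channel\\ within One Bit and at High SNR}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Gaussian Y-channel, three users exchange six private messages through a relay. We study its sum-capacity when all nodes have power $P$. In the general case, where the users may adapt to what they receive, we determine it within 1 bit and within a factor of 2 for all gains and powers. The best published gap was 2 bits. In the restricted case, where the users may not adapt, the gap is $1/2$ bit and vanishes as $P$ grows, which gives the high-SNR sum-capacity for all gains. The same formula fails in the general case: adaptation gains an amount that does not vanish with $P$ whenever the gains satisfy $h_1^2>h_2^2+h_3^2$ and $h_2h_3\neq0$. For $|h_3|\le|h_2|/16$, we find this amount exactly in the limit of a strong first user.
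\end{abstract}

\section{Introduction}
Two-way communication goes back to Shannon \cite{Shannon}, who already distinguished encoders that use their past observations from encoders that do not. When two terminals can reach each other only through a relay, the relay need not decode their messages. Decoding a lattice sum brings each user within half a bit of capacity \cite{WNPS,NCL}. Extensions in which several users multicast to each other were analyzed in \cite{GYGP,OKJ}.

If three users have a separate message for each partner, the network is called the Y-channel \cite{LLC}. Chaaban, Sezgin and Avestimehr \cite{CSA11} treated the single-antenna case with equal powers. They gave its sum-capacity within $5/2$ bits or a factor of 3 for general encoders, and within 2 bits for restricted encoders. Their journal paper \cite{CSA13} gives 2 bits or a factor of 4 for general encoders, and 1 bit for restricted encoders or equal gains. The capacity region is known within $7/6$ bits per dimension \cite{CS}. For the related two-way multiple-access/broadcast channel, adaptation is worth at most half a bit per direction \cite{CD}. These results leave open the constant term of the sum-capacity at high SNR, and whether adaptation changes it.

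We obtain three results. Let $S_1\ge S_2\ge S_3$ be the SNRs of the three links. First, the general sum-capacity is determined within 1 bit and within a factor of 2 (Theorem \ref{thm:onebit}). Second, the restricted sum-capacity is within $1/2$ bit, and within $O(S_2^{-1/2})$ bits, of
\begin{align}\label{eq:Phi}
\Phi=C(S_2)+C(\min\{S_1,S_2+S_3\}),
\end{align}
uniformly over the gains (Theorem \ref{thm:restricted}).

One would expect $\Phi+o(1)$ to be the answer for general encoders as well, since any feedback uses links that already carry messages. Our third result is that this is false whenever $S_1>S_2+S_3$ and $S_3>0$ (Theorem \ref{thm:exact}). If $S_3\le S_2/256$, and first $P$ and then the gain of user 1 tend to infinity, the general sum-capacity is
\begin{align}\label{eq:exact}
C(S_2)+\max_{0\le\rho<1}\Big\{C\big(S_2+S_3+2\rho\sqrt{S_2S_3}\big)+\tfrac12\log(1-\rho^2)\Big\}+o(1).
\end{align}
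We do not determine the general constant term for a fixed gain of user 1, or for $S_3>S_2/256$.

Our upper bounds use dependence balance \cite{HW} with an auxiliary receiver \cite{GK}. They also use a version of Sato's change of noise correlation \cite{Sato} that remains valid under feedback. Our adaptive scheme lets the relay act as the cooperation facilitator of \cite{NEL}. It relies on the theorem of Bitansky, Erabelli, Garg and Ishai \cite{BEGI} that every function has a statistically secure additive randomized encoding.

Section \ref{sec:model} fixes the model. Upper bounds are derived in Section \ref{sec:upper}, and lower bounds in Sections \ref{sec:fdf} and \ref{sec:adaptive}. They are compared in Section \ref{sec:gap}. Section \ref{sec:restricted} treats restricted encoders, and Section \ref{sec:summary} concludes. We write $x^n=(x_1,\dots,x_n)$ and $C(x)=\frac12\log(1+x)$. Rates are in bits, except in Section \ref{sec:upper} and Appendices \ref{app:balance} and \ref{app:recouple}, where they are in nats.

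\section{System Model}\label{sec:model}
For distinct $j,k\in\{1,2,3\}$, user $j$ has a message $m_{jk}$ of rate $R_{jk}$ for user $k$. The six messages are independent and uniform. We write $M_j$ for the two messages of user $j$, $\mathbf m$ for all six, and $R_\Sigma$ for the sum of the rates.

All nodes are full-duplex and have average power $P$. The link between user $j$ and the relay has gain $h_j$ in both directions. The users can absorb signs, so we take $h_1\ge h_2\ge h_3\ge0$ and put $S_j=h_j^2P$. We let $X_j$ denote the input of user $j$ multiplied by $h_j$, so that $X_j$ has average power at most $S_j$. At time $i$,
\begin{align}
Y_{ri}=X_{1i}+X_{2i}+X_{3i}+Z_{ri},\qquad Y_{ji}=h_jX_{ri}+Z_{ji},
\end{align}
where all noise samples are independent and $\mathcal N(0,1)$.

The relay input $X_{ri}$ is a function of $Y_r^{i-1}$. With \emph{general} encoding, $X_{ji}$ is a function of $(M_j,Y_j^{i-1})$. With \emph{restricted} encoding, it is a function of $M_j$ alone. User $j$ decodes its two messages from $(M_j,Y_j^n)$. The suprema of $R_\Sigma$ under vanishing average error probability are denoted by $C_g$ and $C_r$, so $C_r\le C_g$.

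We use the abbreviations
\begin{align*}
T&=S_2+S_3,\qquad V=\min\{S_1,T\},\qquad \tau=h_2^2+h_3^2,\qquad \kappa=2h_2h_3/\tau,\\
\Psi&=\max_{0\le\rho<1}\Big\{C\big(T+2\rho\sqrt{S_2S_3}\big)+\tfrac12\log(1-\rho^2)\Big\},\\
\gamma&=\max_{0\le\rho<1}\tfrac12\log\big[(1+\kappa\rho)(1-\rho^2)\big].
\end{align*}
If $h_3>0$, then $\gamma>0$, and $\Psi=C(T)+\gamma+o(1)$ as $P\to\infty$. Since $\kappa\le1$ and $(1+\rho)(1-\rho^2)$ is largest at $\rho=1/3$,
\begin{align}\label{eq:psi}
\Psi\le C(T)+\gamma\le C(T)+\tfrac12\log\tfrac{32}{27}.
\end{align}
Finally, we split the messages into $a=(m_{12},m_{13},m_{32})$ and $b=(m_{21},m_{31},m_{23})$, with total rates $R_a$ and $R_b$.

\section{General Y-channel: Upper Bounds}\label{sec:upper}
We recall the cut-set and genie-aided bounds of \cite[Corollary 2 and Lemma 1]{CSA13}, in the form
\begin{align}
C_g&\le C(T)+C(S_2)+C(S_3),\label{eq:cut}\\
C_g&\le C(T)+C(S_1+S_3).\label{eq:genie}
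\end{align}
The remaining bound of \cite{CSA11,CSA13} allows users 2 and 3 to transmit coherently at no cost. We will show that their correlation is paid for in the downlink, and that feedback about the downlink noise is paid for in the uplink.

Assume $S_3>0$ and fix a sequence of reliable codes. Put
\begin{align*}
\tY_i=X_{2i}+X_{3i}+Z_{ri},\quad K_i=(Y_{2i},Y_{3i}),\quad Z_i=(Z_{2i},Z_{3i}),\quad \Omega=(\mathbf m,Z_1^n),
\end{align*}
and $c_0=\frac12\ln2\pi e$. In this section an unindexed $Z^n$ always means $(Z_2^n,Z_3^n)$. By induction on time, $(M_1,Z_1^n,\tY^{i-1})$ determines $X_r^i$, $Y_1^i$ and $X_1^i$. The quantities
\begin{align}
\varrho_2=h(\tY^n|\Omega,Z_3^n)-nc_0,\qquad \varrho_3=h(\tY^n|\Omega,Z_2^n)-nc_0
\end{align}
are nonnegative by the chain rule. They measure the uplink rate that users 2 and 3 spend on their receiver noise.

\begin{definition}
A joint law of $(\Omega,Z^n,Z_r^n)$ with finite $h(Z^n,Z_r^n|\Omega)$ is \emph{admissible} if, when the code is run with these messages and noises, each of $(\Omega,\tY^n,Z_2^n)$ and $(\Omega,\tY^n,Z_3^n)$ has the same distribution as on the true channel.
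\end{definition}

An admissible noise may depend on the messages and need not be memoryless. Nevertheless, every decoder keeps its error probability, and the pairs $(\tY^n,X_2^n)$ and $(\tY^n,X_3^n)$ keep their distributions.

Let $\rho$ attain $\Psi$, and define
\begin{align*}
\nu=1+T+2\rho\sqrt{S_2S_3},\qquad w=\frac{\nu-1}{2\nu-1},\qquad W_i=\tY_i+Z_{wi},
\end{align*}
where the $Z_{wi}$ are i.i.d.\ $\mathcal N(0,\nu-1)$ and independent of everything else.

\begin{lemma}\label{lem:balance}
Under every admissible law,
\begin{align}\label{eq:master}
nR_\Sigma\le n\Psi+\Delta_d+(1-w)\Delta_u-w\max\{\varrho_2,\varrho_3\}+o(n),
\end{align}
where
\begin{align*}
\Delta_d&=h(K^n)-h(K^n,W^n|\mathbf m)+nc_0+\tfrac n2\ln\nu,\\
\Delta_u&=h(Z^n)+nc_0-h(Z^n,Z_r^n|\Omega).
\end{align*}
\end{lemma}
\begin{proof}
See Appendix \ref{app:balance}.
\end{proof}

\begin{theorem}\label{thm:ub1}
For all gains and powers, $C_g\le C(T)+\Psi$.
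\end{theorem}
\begin{proof}
For $S_3=0$ this is \eqref{eq:cut}. Otherwise, apply Lemma \ref{lem:balance} to the true law, for which $\Delta_u=0$. The Gaussian entropy bound gives $h(K^n)\le n(2c_0+C(T))$. Conditioning each $(K_i,W_i)$ on $\Omega$ and all earlier noise gives $h(K^n,W^n|\mathbf m)\ge n(3c_0+\frac12\ln\nu)$. Hence $\Delta_d\le nC(T)$.
\end{proof}

The term $C(T)$ is the rate that users 2 and 3 could receive by pooling their outputs. Without feedback, we could replace it by $C(S_2)$ by making $Y_3$ a degraded version of $Y_2$. With feedback, changing the noise correlation changes how the code behaves. The next lemma makes this change within the admissible laws, at a cost linear in $\varrho_2+\varrho_3$.

\begin{lemma}\label{lem:recouple}
Let $0<\mu<1$ and $e_\mu=2c_0+\frac12\ln(1-\mu^2)$. There are an admissible law and a number $0\le r\le2(\varrho_2+\varrho_3)$ such that
\begin{align}
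h(Z_2^n)+h(Z_3^n-\mu Z_2^n)&\le ne_\mu+\frac{\mu r}{1-\mu},\label{eq:rc1}\\
\sum_{i=1}^nh(Z_i|\Omega,Z^{i-1},Z_r^{i-1})&\ge ne_\mu,\label{eq:rc2}\\
h(Z^n,Z_r^n|\Omega)&\ge n(e_\mu+c_0)-\frac{\mu r}2.\label{eq:rc3}
\end{align}
\end{lemma}
\begin{proof}
See Appendix \ref{app:recouple}.
\end{proof}

\begin{theorem}\label{thm:ub2}
If $0<h_3\le h_2/16$ and $S_2\ge9$, then
\begin{align*}
C_g\le C(S_2)+\Psi+C(1/S_2).
\end{align*}
\end{theorem}
\begin{proof}
Use the law of Lemma \ref{lem:recouple} with $\mu=h_3/h_2$. Then $Y_3^n-\mu Y_2^n=Z_3^n-\mu Z_2^n$, while $Y_2^n$ and $Z_2^n$ have their true distributions. By \eqref{eq:rc1},
\begin{align*}
h(K^n)\le nC(S_2)+ne_\mu+\frac{\mu r}{1-\mu}.
\end{align*}
Conditioning on $\Omega$ and all earlier noise, and using \eqref{eq:rc2}, gives
\begin{align*}
h(K^n,W^n|\mathbf m)\ge ne_\mu+h(Z_w^n)=ne_\mu+nc_0+\tfrac n2\ln(\nu-1).
\end{align*}
Since $\nu-1\ge S_2$, these estimates, together with \eqref{eq:rc1} and \eqref{eq:rc3}, yield
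\begin{align*}
\Delta_d\le nC(S_2)+nC(1/S_2)+\frac{\mu r}{1-\mu},\qquad \Delta_u\le\frac{\mu r}{1-\mu}+\frac{\mu r}{2}.
\end{align*}
Now $r\le4\max\{\varrho_2,\varrho_3\}$, $\mu\le1/16$ and $w\ge9/19$. The total coefficient of $\max\{\varrho_2,\varrho_3\}$ in \eqref{eq:master} is therefore at most
\begin{align*}
\frac4{15}+\frac{10}{19}\Big(\frac4{15}+\frac18\Big)-\frac9{19}=-\frac1{1140}<0.&\qedhere
\end{align*}
\end{proof}

\section{Lower Bound: Functional Decode and Forward with Power Control}\label{sec:fdf}
If user 3 is silent, decode-and-forward and lattice coding for the two-way relay channel give \cite{CSA13,NCL}
\begin{align}
C_r&\ge\min\{C(S_1+S_2),\,2C(S_2)\},\label{eq:df}\\
C_r&\ge\log(\tfrac12+S_2).\label{eq:lat}
\end{align}
These rates do not use the power of user 3. To use it, we let users 2 and 3 take turns at a common received power, as in time division for the multiple-access channel.

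\subsection{Uplink}
We use the lattice codes of Nam, Chung and Lee in the following form.

\begin{lemma}[\cite{NCL}]\label{lem:ncl}
Let two users have received powers $p_1,p_2$ and rates below $\frac12\log\big(\frac{p_j}{p_1+p_2}+p_j\big)$, $j=1,2$. There are codes with codewords of norm at most $\sqrt{np_j}$ for which the relay recovers, with vanishing error probability, an index of the two messages. This index is one-to-one in either message when the other is fixed. If the powers and the rates are equal, the index has the rate of one message.
\end{lemma}

Assume $V\ge1/2$, and let $\theta=1-S_2/V$ and $\ell=\frac12\log(\frac12+V)$. Users 1 and 3 are active for a fraction $\theta$ of the block, and users 1 and 2 for the rest. Each active user has received power $V$. The power constraints hold because $V\le S_1$, $(1-\theta)V=S_2$ and $\theta V\le S_3$. The uplink thus supports $R_{13}=R_{31}=\theta\ell$ and $R_{12},R_{21}\le(1-\theta)\ell$.

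\subsection{Downlink}
Suppose that the relay holds a common index of rate $R_c<C(S_3)$, and an index of $(m_{12},m_{21})$ that is one-to-one in each argument. It superimposes independent Gaussian codewords for them, with powers $(1-\alpha)P$ and $\alpha P$, where
\begin{align*}
\frac{1+S_3}{1+\alpha S_3}=2^{2R_c}.
\end{align*}
After an arbitrarily small rate reduction, all users decode and remove the common index. Knowing $m_{21}$, user 2 has $2^{nR_{12}}$ candidates for the other codeword, as in \cite{Tuncel}. It succeeds if $R_{12}<C(\alpha S_2)$. Likewise, user 1 succeeds if $R_{21}<C(\alpha S_1)$. Eliminating $\alpha$, the conditions are
\begin{align}\label{eq:down}
R_c+R_{12}<D(S_2),\qquad R_c+R_{21}<D(S_1),
\end{align}
where $D$ is the nondecreasing function
\begin{align}\label{eq:D}
D(S)=R_c+C(\alpha S)=\tfrac12\log\Big(1+S-\Big(\frac S{S_3}-1\Big)\big(2^{2R_c}-1\big)\Big).
\end{align}

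\begin{theorem}\label{thm:fdf}
If $V\ge1/2$, then $C_r\ge\frac12\log A(S_2)+\frac12\log A(V)$, where
\begin{align*}
A(S)=\min\Big\{\tfrac12+V,\ \max\big\{1+S-2\sqrt{S_2},\ \tfrac34+\tfrac12(S+S_3)\big\}\Big\}.
\end{align*}
\end{theorem}
\begin{proof}
If $S_3=0$, then $V=S_2$ and the claim follows from \eqref{eq:lat}. Otherwise, the relay forwards the two uplink indices in the next block. The index of users 1 and 3 is the common one, so $R_c=\theta\ell$. This is allowed, since Bernoulli's inequality gives $2^{2R_c}\le1+\theta(V-\frac12)<1+S_3$. Over many blocks we achieve
\begin{align*}
R_\Sigma=\min\{\ell,D(S_2)\}+\min\{\ell,D(V)\}.
\end{align*}
We have $\theta\le S_3/T\le1/2$. By convexity of $(\frac12+T)^\theta$ in $\theta$,
\begin{align*}
2^{2R_c}-1\le\frac{2S_3}T\Big(\sqrt{\tfrac12+T}-1\Big)\le\frac{2S_3}T\min\Big\{\sqrt T,\ \frac18+\frac T4\Big\}.
\end{align*}
For $S\in\{S_2,V\}$ we have $0\le S-S_3\le S_2\le T$. The term subtracted in \eqref{eq:D} is therefore at most $\min\{2\sqrt{S_2},\ \frac14+\frac12(S-S_3)\}$, which proves the claim.
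\end{proof}

\section{Lower Bound: Correlating the Users through the Relay}\label{sec:adaptive}
We now use adaptation. Throughout this section, $h_2\ge h_3>0$ are fixed, $\rho$ attains $\gamma$, and $I_\rho=-\frac12\log(1-\rho^2)$. Thus $\frac12\log(1+\kappa\rho)=\gamma+I_\rho$.

A facilitator that knows the codewords of users 2 and 3 can give them correlation $\rho$ by sending an index of rate $I_\rho$ \cite{NEL}. The uplink then gains $\gamma+I_\rho$ and the downlink loses $I_\rho$. The difficulty is that a relay which knew the codewords would learn nothing from their transmission. It must compute the index while learning almost nothing else about them. An additive randomized encoding achieves this. Such an encoding is long, but we draw its randomness from the messages, so that sending it wastes almost no rate at high SNR.

\begin{theorem}\label{thm:adaptive}
For every $\epsilon>0$ there is a finite $\Gamma=\Gamma(h_2,h_3,\epsilon)$ with the following property. If $h_1^2>\tau$, $0<\lambda<1$ and
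\begin{align*}
\lambda\Gamma<R_0\triangleq C\Big(\frac{h_1^2-\tau}{9\tau}\Big),
\end{align*}
then
\begin{align*}
\liminf_{P\to\infty}\big[C_g-C(S_2)-C(T)\big]\ge\lambda(\gamma-\epsilon).
\end{align*}
\end{theorem}

The rest of this section proves the theorem with $8\epsilon$ in place of $\epsilon$, which is equivalent.

\subsection{Building blocks}
The first lemma produces correlated blocks whose sum is still new to the relay. None of its objects depends on $P$ or $h_1$.

\begin{lemma}\label{lem:blocks}
Given $\epsilon>0$, there are $0<p'<p<h_3^2$, $\Delta>0$, an integer $L$, and independent uniform variables $D_2,D_3$ on finite sets, together with
\begin{itemize}
\item an integer vector $\Sigma=e_2(D_2)+e_3(D_3)$,
\item an index $\hat k=\hat k(\Sigma)$ taking at most $2^{L(I_\rho+2\epsilon)}$ values,
\item vectors $t_2=t_2(D_2)$ and $t_3=t_3(D_3,\hat k)$ in $\mathbb Z^L$ that always satisfy $\Delta\|t_j\|\le\sqrt L\,(h_j-\sqrt p)$,
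\end{itemize}
such that $s=t_2+t_3$ satisfies
\begin{align}\label{eq:fresh}
\frac1LH(s|\Sigma)\ge\frac12\log\frac{2\pi e\tau}{\Delta^2}+\gamma+I_\rho-2\epsilon,
\end{align}
and
\begin{align}\label{eq:small}
\sqrt p+2\sqrt{p'}+\Delta/2\le2^\epsilon\sqrt p.
\end{align}
\end{lemma}
\begin{proof}
See Appendix \ref{app:blocks}.
\end{proof}

The second lemma is linear hashing for computation \cite{KM,NG}.

\begin{lemma}\label{lem:hash}
Let users 2 and 3 hold integer vectors $v_2,v_3$ whose entries are bounded independently of $P$. Suppose that the relay has a list of at most $2^B$ vectors that contains $v_2+v_3$. For large $P$, it can find $v_2+v_3$ in $B/(\frac12\log P-O(1))$ channel uses, with error probability vanishing as $B\to\infty$. The users need not know the list, and their symbols have amplitude at most $\sqrt{S_3}$.
\end{lemma}
\begin{proof}
Take a prime $q\in[\sqrt{S_3}/2,\sqrt{S_3}]$ and a fresh uniform random matrix $\mathsf A$ over $\mathbb F_q$ with $m=\lceil B/(\log q-4)\rceil$ rows. User $j$ sends $\mathsf Av_j \bmod q$, with entries in $\{0,\dots,q-1\}$. By rounding and reducing modulo $q$, the relay obtains $\mathsf A(v_2+v_3)$ plus i.i.d.\ noise of entropy less than 3 bits per symbol. With high probability, this noise lies in a fixed set of $2^{3m}$ vectors.

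The relay discards candidates that violate the bound on the entries. For large $P$, the others are distinct modulo $q$. A wrong candidate is then consistent with the observation with probability at most $2^{3m}q^{-m}$. The union bound is $2^{B+3m}q^{-m}\le2^{-m}$.
\end{proof}

\subsection{Encoding at the sources}
Transmission takes place over many frames of length $n$, with fresh codebooks in each. We let $n$, and then the number of frames, tend to infinity for fixed large $P$. Arbitrarily small reductions in rate and power are not displayed. Put $\theta=h_3^2/\tau$ and $\ell=\frac12\log T$. A frame has three parts.

\emph{1) Regular part, of length $(1-\lambda-\eta)n$.} The uplink of Section \ref{sec:fdf} is used with $V=T$ and lattice rate $\ell$.

\emph{2) Coherent part, of length $\lambda n$.} This part consists of $\lambda n/L$ blocks. Each block has its own copy of $(D_2,D_3)$, taken from the messages $m_{21}$ and $m_{31}$. The three users send
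\begin{align*}
x_1=\xi_1,\qquad x_2=\sqrt P\Delta\,t_2+\xi_2,\qquad x_3=\sqrt P\Delta\,t_3,
\end{align*}
where $t_j$ now denotes the concatenation over the blocks. The lattice codewords $\xi_1,\xi_2$ come from Lemma \ref{lem:ncl}, with powers $p'P,pP$ and rates $\frac12\log p'P$, $\frac12\log pP$. The relay learns the vectors $\Sigma$ of these blocks two frames earlier and broadcasts the indices $\hat k$ one frame earlier. User 3 can therefore form $t_3$.

\emph{3) Auxiliary part, of length $\eta n$.} Users 2 and 3 send the four hashes described below.

On top of all three parts, user 1 adds a Gaussian codeword of power $(h_1^2-\tau)P$ and rate $R_0$, to be decoded by the relay. Without this codeword, the signals of the three users have norms at most $\sqrt{nT}$, $\sqrt{nS_2}$ and $\sqrt{nS_3}$. Hence all power constraints hold.

\subsection{Processing at the relay}
The relay first decodes and removes the Gaussian codeword of user 1. The rest of its observation is independent of that codebook. With high probability it has norm at most $(1+\sqrt2)\sqrt{nT}+2\sqrt n\le3\sqrt{nT}$. Nearest-neighbor decoding therefore succeeds at rate $R_0$ \cite{Lapidoth}.

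The relay then applies Lemma \ref{lem:hash} four times. List sizes are given in bits per block.
\begin{enumerate}
\item It finds the vectors $\Sigma$ for the frame after next. The list is the typical set, of size $H(\Sigma)+\epsilon$.
\item It finds the vectors $s$ of the current frame. For large $P$, their concatenation lies with high probability within distance $\sqrt{\lambda n}(\sqrt p+2\sqrt{p'})/\Delta$ of the coherent observation divided by $\sqrt P\Delta$. A ball of radius $u\sqrt m$ in $\mathbb R^m$ contains at most $(2\pi e(u+\frac12)^2)^{m/2}$ integer points, by comparison of volumes. By \eqref{eq:small}, the list has size $L[\frac12\log(2\pi ep/\Delta^2)+\epsilon]$.
\item It finds the values $D_2$, with $v_3=0$. The list is the conditionally typical set, of size $H(D_2|\Sigma,s)+\epsilon$.
\item It finds the values $D_3$ in the same way, from a list of size $H(D_3|D_2,\Sigma,s)+\epsilon$.
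\end{enumerate}
Finally, it subtracts $\sqrt P\Delta s$ and decodes the lattice index of $(\xi_1,\xi_2)$. It also decodes the two lattice indices of the regular part.

Let $d_j=H(D_j)/L$. Since $\Sigma$ and $s$ are functions of $(D_2,D_3)$, the four list sizes add up to at most $LE$, where
\begin{align*}
E=d_2+d_3-\frac1LH(s|\Sigma)+\frac12\log\frac{2\pi ep}{\Delta^2}+4\epsilon.
\end{align*}
We can thus choose $\eta$ with $\eta\ell=\lambda E+o(1)$ as $P\to\infty$. In particular, $\eta\to0$.

We assign rate $\lambda d_3$ of the Gaussian codeword to $m_{13}$, and the rest to $m_{12}$. Then
\begin{align*}
R_{13}=R_{31}=(1-\lambda-\eta)\theta\ell+\lambda d_3.
\end{align*}
The uplink supports $R_{21}+R_{31}$ up to
\begin{align}\label{eq:upb}
(1-\lambda-\eta)\ell+\lambda\big(d_2+d_3+\tfrac12\log pP\big)\ge\ell+\lambda(\gamma+I_\rho-6\epsilon)-o(1),
\end{align}
where we used \eqref{eq:fresh}. It supports $R_{12}+R_{13}$ up to
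\begin{align}\label{eq:upa}
(1-\lambda-\eta)\ell+\tfrac\lambda2\log p'P+R_0=\ell+R_0-\lambda\Big(E+\frac12\log\frac\tau{p'}\Big)-o(1).
\end{align}
Take $\Gamma=d_3+E+\frac12\log(\tau/p')+\gamma+2I_\rho$. Then $R_0>\lambda d_3$, as the assignment requires, and \eqref{eq:upa} exceeds $C(S_2)$ for large $P$.

\subsection{Decoding at the destinations}
The relay uses the downlink of Section \ref{sec:fdf}. The common index has three components: the lattice index of users 1 and 3, the modular sum of the values $D_3$ with the equally long part of $m_{13}$, and the indices $\hat k$. Its rate is at most
\begin{align*}
R_c=R_{13}+\lambda(I_\rho+2\epsilon).
\end{align*}
Everything that the relay has decoded about $(m_{12},m_{21})$ forms the other index, which is one-to-one in each argument.

Since $\theta\le1/2$, we have $2^{2R_c}=O(\sqrt P)$. Hence $R_c<C(S_3)$ for large $P$, and $D(S_j)=C(S_j)-o(1)$ for $j=1,2$. By \eqref{eq:down}, we can take
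\begin{align*}
R_{12}+R_{13}=C(S_2)-\lambda(I_\rho+2\epsilon)-o(1).
\end{align*}
Moreover, $C(S_1)-\ell\ge R_0>\lambda(\gamma+2I_\rho)$. So \eqref{eq:down} also allows $R_{21}+R_{31}$ to equal the right side of \eqref{eq:upb}. The sum-rate is $C(S_2)+C(T)+\lambda(\gamma-8\epsilon)-o(1)$, which proves Theorem \ref{thm:adaptive}. \hfill$\square$

\section{Bounding the Gap between the Upper and Lower Bounds}\label{sec:gap}
\subsection{Arbitrary gains and powers}
Let $\overline C$ be the smallest of the bounds \eqref{eq:cut}, \eqref{eq:genie} and $C(T)+\Psi$. Let $\underline C$ be the largest of the bounds \eqref{eq:df}, \eqref{eq:lat} and, if $V\ge1/2$, that of Theorem \ref{thm:fdf}.

\begin{theorem}\label{thm:onebit}
For all gains and powers,
\begin{align*}
\max\{\overline C-1,\ \overline C/2\}\le\underline C\le C_r\le C_g\le\overline C.
\end{align*}
\end{theorem}
\begin{proof}
We begin with the ratio. The bound \eqref{eq:genie} is at most $2C(S_1+S_2)$, and \eqref{eq:cut} is at most $4C(S_2)$. So $\overline C$ is at most twice the rate \eqref{eq:df}.

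For the difference, recall from \eqref{eq:psi} that $\overline C\le2C(T)+\frac12\log\frac{32}{27}$. There are three cases.

\emph{Case $S_2\le1$.} By \eqref{eq:df}, $\underline C\ge C(2S_2)\ge C(T)$. Hence $\overline C-\underline C\le C(2)+\frac12\log\frac{32}{27}=\frac12\log\frac{32}9<1$.

\emph{Case $S_2>1$ and $S_3\le\frac5{27}(1+T)$.} Here $1+T\le\frac{27}{22}(1+S_2)$. By \eqref{eq:lat},
\begin{align*}
2^{2(\overline C-\underline C)}\le\frac{32}{27}\Big(\frac{27}{22}\Big)^2\Big(\frac{1+S_2}{\frac12+S_2}\Big)^2\le\frac{32}{27}\Big(\frac{27}{22}\Big)^2\frac{16}9<4.
\end{align*}

\emph{Case $S_2>1$ and $S_3>\frac5{27}(1+T)$.} We claim that $\overline C\le C(T)+C(V+S_3)$. If $V=S_1$, this is \eqref{eq:genie}. If $V=T$, it follows from $\frac{32}{27}(1+T)<1+T+S_3$. On the other hand, $A(S)\ge\frac12(1+S+S_3)$ for $S\in\{S_2,V\}$. Theorem \ref{thm:fdf} then gives $\underline C\ge C(T)+C(V+S_3)-1$.
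\end{proof}

\subsection{High SNR}
\begin{theorem}\label{thm:exact}
Let $h_3>0$ and $h_1^2>h_2^2+h_3^2$. Let $\Lambda^-$ and $\Lambda^+$ be the lower and upper limits of $C_g-\Phi$ as $P\to\infty$.
\begin{enumerate}
\item[(a)] $0<\Lambda^-\le\Lambda^+\le\gamma+C(h_3^2/h_2^2)<0.623$.
\item[(b)] $\liminf_{h_1\to\infty}\Lambda^-\ge\gamma$.
\item[(c)] If $h_3\le h_2/16$, then $\Lambda^+\le\gamma$ for every $h_1$, and
\begin{align*}
\lim_{h_1\to\infty}\Lambda^-=\lim_{h_1\to\infty}\Lambda^+=\gamma.
\end{align*}
\end{enumerate}
\end{theorem}
\begin{proof}
Here $\Phi=C(S_2)+C(T)$. Theorem \ref{thm:adaptive} with $\epsilon=\gamma/2$ and a small $\lambda$ gives $\Lambda^->0$. The upper bound in (a) follows from Theorem \ref{thm:ub1} and \eqref{eq:psi}, and it is at most $\frac12\log\frac{64}{27}$.

As $h_1\to\infty$, the rate $R_0$ tends to infinity while $\Gamma$ is fixed. Every $\epsilon>0$ and $\lambda<1$ is then eventually allowed in Theorem \ref{thm:adaptive}, which proves (b). Part (c) follows from (b), Theorem \ref{thm:ub2} and \eqref{eq:psi}.
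\end{proof}

Part (c) is the precise form of \eqref{eq:exact}.

\section{The Restricted Y-channel}\label{sec:restricted}
For restricted encoders, the high-SNR sum-capacity can be found for all gains. The upper bound extends the degraded broadcast argument of \cite[Theorem 2]{CSA11} from two messages to three.

\begin{lemma}\label{lem:rub}
$C_r\le\Phi$.
\end{lemma}
\begin{proof}
With restricted encoders, $(\mathbf m,X_r^n)$ is independent of $(Z_1^n,Z_2^n,Z_3^n)$. For $k>j$, scaling $Y_j^n$ and adding independent noise therefore gives a sequence with the same joint law with $\mathbf m$ as $Y_k^n$.

A receiver that knows $b$ and $Y_2^n$ can run the decoder of user 2 to get $m_{12}$ and $m_{32}$. It then knows $M_3$, and can run the decoder of user 3 on a simulated output to get $m_{13}$. By Fano's inequality, $nR_a\le I(X_r^n;Y_2^n)+o(n)$, so $R_a\le C(S_2)$.

In the same way, a receiver that knows $a$ and $Y_1^n$ gets $m_{21}$ and $m_{31}$, and then $m_{23}$. So $R_b\le C(S_1)$. Finally, $R_b\le C(S_2+S_3)$ for restricted encoders by \cite[Lemma 3]{CSA11}.
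\end{proof}

\subsection{Gap calculation}
\begin{theorem}\label{thm:restricted}
For all gains and powers, $\Phi-\frac12\le C_r\le\Phi$. If $S_2>1$, then also
\begin{align*}
\Phi-C_r\le\log\frac{1+S_2}{(\sqrt{S_2}-1)^2}.
\end{align*}
In particular, $C_r=\Phi-O(S_2^{-1/2})$ uniformly in $S_1$ and $S_3$.
\end{theorem}
\begin{proof}
Write $x=S_2$, so that $x\le V\le2x$ and $2^{2\Phi}=(1+x)(1+V)$. If $x>1$, then for $S\in\{x,V\}$,
\begin{align*}
\frac{A(S)}{1+S}\ge1-\frac{2\sqrt x}{1+S}\ge\frac{(\sqrt x-1)^2}{1+x}.
\end{align*}
The second claim follows from Theorem \ref{thm:fdf}. For the first, we show that $2^{2C_r}\ge\frac12(1+x)(1+V)$.

\emph{Case $(x-1)(V-1)\le2$.} Both $1+V+x$ and $(1+x)^2$ are at least $\frac12(1+x)(1+V)$, so \eqref{eq:df} suffices.

\emph{Case $V\le2x-1$.} Here $\frac12(1+x)(1+V)\le x(1+x)\le(\frac12+x)^2$, so \eqref{eq:lat} suffices.

\emph{Remaining case.} Now $0<x-1<(V-1)/2$ and $(x-1)(V-1)>2$, which imply $V>3$. Also $S_3\ge V-x>(V-1)/2$. Therefore
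\begin{align*}
A(x)\ge\tfrac34+\tfrac12V\ge\tfrac34(1+x),\qquad A(V)\ge\tfrac12+\tfrac34V\ge\tfrac{11}{16}(1+V).
\end{align*}
Theorem \ref{thm:fdf} suffices, since $\frac34\cdot\frac{11}{16}>\frac12$.
\end{proof}

Combining Theorems \ref{thm:onebit}, \ref{thm:exact} and \ref{thm:restricted}, we obtain the value of adaptation.

\begin{corollary}
We always have $C_g-C_r\le1$. If $h_3>0$ and $h_1^2>h_2^2+h_3^2$, then $\liminf_{P\to\infty}(C_g-C_r)>0$. If $0<h_3\le h_2/16$, then $C_g-C_r$ tends to $\gamma$ in the iterated limit of Theorem \ref{thm:exact}(c).
\end{corollary}

\section{Summary}\label{sec:summary}
We determined the sum-capacity of the Y-channel within one bit for general encoders, and within half a bit for restricted encoders. In the restricted case the gap vanishes at high SNR for all gains. In the general case, the relay can correlate the two weaker users at a downlink cost below the uplink gain, so adaptation changes the constant term. When $h_3\le h_2/16$, this scheme is optimal in the limit of high SNR and a strong first user.

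The general constant term remains open outside this regime. We do not claim that the threshold $1/16$ is the best possible. At high SNR, the gap $\overline C-\underline C$ still tends to one bit for equal gains.

\appendices
\section{Proof of Lemma \ref{lem:balance}}\label{app:balance}
The proof does not use the order of $h_2$ and $h_3$, and $\Delta_d$ and $\Delta_u$ are symmetric in users 2 and 3. It is therefore enough to prove \eqref{eq:master} with $\varrho_2$ in place of the maximum. Terms $o(n)$ from Fano's inequality are omitted. Let $\cH_i=(m_{32},K^{i-1},W^{i-1})$.

\emph{Step 1: dependence balance.} Since the messages are independent,
\begin{align*}
I(m_{31};K^n,W^n|m_{32})\le I(m_{31};K^n,W^n|M_2,m_{32}).
\end{align*}
Expand both sides in the order $W_1,K_1,W_2,K_2,\dots$. The left side is at least $\sum_i[h(W_i|\cH_i)-h(W_i|M_3,\cH_i)]$. The right side is at most
\begin{align*}
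\sum_ih(W_i|M_2,\cH_i)+h(K^n|M_2,m_{32})-h(K^n,W^n|M_2,M_3).
\end{align*}
Fano's inequality gives
\begin{align*}
nR_{32}&\le h(K^n)-h(K^n|M_2,m_{32}),\\
n(R_{12}+R_{13})&\le h(K^n,W^n|M_2,M_3)-h(K^n,W^n|\mathbf m).
\end{align*}
Adding the three inequalities, we get
\begin{align}\label{eq:A1}
nR_a\le\sum_i\big[h(W_i|M_2,\cH_i)+h(W_i|M_3,\cH_i)-h(W_i|\cH_i)\big]+\Delta_d-nc_0-\tfrac n2\ln\nu.
\end{align}

\emph{Step 2: the positive terms.} Let $p_2,p_3,c$ be the time averages of $\E X_{2i}^2$, $\E X_{3i}^2$, $\E X_{2i}X_{3i}$ on the true channel. Put $\beta_2=\rho\sqrt{S_3/S_2}$, $\beta_3=\rho\sqrt{S_2/S_3}$ and
\begin{align*}
q_2=p_3-2\beta_2c+\beta_2^2p_2,\qquad q_3=p_2-2\beta_3c+\beta_3^2p_3,\qquad \sigma^2=p_2+p_3+2c.
\end{align*}
For $j=2,3$, the input $X_{ji}$ is a function of $(M_j,\cH_i)$. The pair $(W_i,X_{ji})$ has its true distribution, so $W_i-(1+\beta_j)X_{ji}$ has average power $\nu+q_j$. Hence
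\begin{align}\label{eq:A2}
\sum_ih(W_i|M_j,\cH_i)\le nc_0+\tfrac n2\ln(\nu+q_j).
\end{align}

\emph{Step 3: the negative term.} The history $\cH_i$ is a function of $(a,Z_1^n,Z^n,\tY^{i-1},Z_w^{i-1})$, and $Z_w^n$ is independent of the rest. Moreover, $b$ can be decoded from $(a,Z_1^n,Z_3^n,\tY^n)$. Indeed, these variables determine $Y_1^n$ and $Y_3^n$, so we can run the decoders of users 1 and 3 in turn. Thus
\begin{align}
\sum_ih(\tY_i|\cH_i)&\ge h(\tY^n|a,Z_1^n,Z^n)\nonumber\\
&=I(b;\tY^n|a,Z_1^n,Z^n)+h(Z_r^n|\Omega,Z^n)\nonumber\\
&\ge nR_b-I(\Omega;Z^n)+h(Z_r^n|\Omega,Z^n)\nonumber\\
&=nR_b+nc_0-\Delta_u.\label{eq:A3}
\end{align}
In the second line we used that, given $(\Omega,Z^n)$, each $\tY_i$ is $Z_{ri}$ plus a function of $Z_r^{i-1}$.

The conditional entropy power inequality \cite{EGK} gives $h(W_i|\cH_i)-c_0\ge\psi(h(\tY_i|\cH_i)-c_0)$, where $\psi(u)=\frac12\ln(e^{2u}+\nu-1)$. This function is convex, and its slope at $u=\frac12\ln\nu$ is $1-w$. Using the tangent there and \eqref{eq:A3},
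\begin{align}\label{eq:A4}
\sum_ih(W_i|\cH_i)\ge nc_0+\tfrac n2\ln(2\nu-1)+(1-w)\big(nR_b-\Delta_u-\tfrac n2\ln\nu\big).
\end{align}

\emph{Step 4: the cost of feedback.} On the true channel, the same decodability of $b$ gives
\begin{align}\label{eq:A5}
nR_b\le h(\tY^n)-h(\tY^n|\Omega,Z_3^n)\le nC(\sigma^2)-\varrho_2.
\end{align}
Insert \eqref{eq:A2} and \eqref{eq:A4} into \eqref{eq:A1}, and add $w$ times \eqref{eq:A5}. This gives
\begin{align*}
nR_\Sigma\le nG+\Delta_d+(1-w)\Delta_u-w\varrho_2,
\end{align*}
where
\begin{align*}
2G=\ln\frac{(\nu+q_2)(\nu+q_3)}{2\nu-1}+w\ln\frac{1+\sigma^2}\nu.
\end{align*}

\emph{Step 5: $G\le\Psi$.} The function $G$ is concave in $(p_2,p_3,c)$ and increasing in $p_2$ and $p_3$. Consider the point $(S_2,S_3,\rho\sqrt{S_2S_3})$. The maximizer $\rho$ is interior, and stationarity reads $\nu=\sqrt{S_2S_3}(1-\rho^2)/\rho$. At our point, it follows that $1+\sigma^2=\nu$, $q_j=\nu\beta_j$, and
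\begin{align*}
\beta_2+\beta_3+2\beta_2\beta_3=(1-\rho^2)\frac{\nu-1}\nu,\qquad (1+\beta_2)(1+\beta_3)=(1-\rho^2)\frac{2\nu-1}\nu.
\end{align*}
Consequently, at this point $G=\frac12\ln[\nu(1-\rho^2)]=\Psi$ and
\begin{align*}
\frac{\partial G}{\partial c}=\frac1\nu\Big(w-\frac{\beta_2}{1+\beta_2}-\frac{\beta_3}{1+\beta_3}\Big)=0.
\end{align*}
By concavity, the point maximizes $G$ subject to $p_2\le S_2$ and $p_3\le S_3$. \hfill$\square$

\section{Proof of Lemma \ref{lem:recouple}}\label{app:recouple}
We condition on a record of the transmission that makes $Z_2^n$ and $Z_3^n$ independent, and then couple them differently. The resulting estimate is an entropic relative of Borell's reverse hypercontractivity \cite{Borell}. We use three known facts.
\begin{enumerate}
\item[(F1)] Let $G\sim\mathcal N(0,I_n)$, and let $\phi$ be the increasing triangular map that sends $G$ to a law $Q$ with positive density. Then $\phi$ is a bijection, and $\E\|\phi(G)-G\|^2$ is at most twice the relative entropy of $Q$ with respect to $\mathcal N(0,I_n)$ \cite{Talagrand}.
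\item[(F2)] If $(G_2,G_3)$ consists of $n$ i.i.d.\ standard Gaussian pairs with correlation $\mu$, then any functions of $G_2$ and of $G_3$ have correlation coefficient at most $\mu$ in absolute value \cite{Gebelein,Witsenhausen}.
\item[(F3)] For $N\sim\mathcal N(0,1)$ independent of $X$, the function $J(s)=I(X;\sqrt sX+N)$ has derivative $\frac12\mathrm{mmse}(s)$, which is nonincreasing \cite{GSV}. Hence $\mathrm{mmse}(2)\le J(2)\le2J(1)$.
\end{enumerate}
Sequences have length $n$ unless indexed otherwise.

\emph{Step 1: the record.} Write $Z_r=N_2+N_3$, where $N_2,N_3$ are independent with i.i.d.\ $\mathcal N(0,\frac12)$ entries. Let $U_j=X_j+N_j$, $U=(U_2,U_3)$ and $F=(\Omega,U)$. Then $F$ determines $\tY=U_2+U_3$ and $X_r$. Each $X_{ji}$ is a function of $(\Omega,U^{i-1},Z_j^{i-1})$.

Given $\Omega$, the density of $(Z_2,Z_3,U)$ is the product of the Gaussian densities of $Z_2$, $Z_3$, $U_2-X_2$ and $U_3-X_3$. For fixed $U$, it factors into a function of $Z_2$ and a function of $Z_3$. So, given $F$, the noises $Z_2$ and $Z_3$ are independent and have positive densities.

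Put $r_j=I(Z_j;F)$, $r=r_2+r_3$ and $v_j=\E\|X_j-\E[X_j|F]\|^2$. Given $(\Omega,Z_3,U^{i-1})$, the input $X_{3i}$ is known. Hence
\begin{align*}
r_2=I(Z_2;U|\Omega,Z_3)=\sum_iI(X_{2i};X_{2i}+N_{2i}|\Omega,Z_3,U^{i-1}).
\end{align*}
Apply (F3) to each term. The lower estimate gives $v_2\le r_2$, because $\E[X_2|F,Z_3]=\E[X_2|F]$ and further observations only reduce the estimation error. The upper estimate gives
\begin{align*}
r_2\le2\sum_i\big[h(\tY_i|\Omega,Z_3,U^{i-1})-c_0\big]\le2\varrho_2.
\end{align*}
Similarly, $v_3\le r_3\le2\varrho_3$.

\emph{Step 2: the new law.} Draw $F$ from its true distribution, and draw $(G_2,G_3)$ as in (F2), independently of $F$. Let $Z_j=\phi_j^F(G_j)$, where $\phi_j^F$ is the map of (F1) for the true law of $Z_j$ given $F$. Compute $X_j$ from $(F,Z_j)$ with the encoder of user $j$. Set $N_j=U_j-X_j$, $Z_r=N_2+N_3$ and $Z_d=N_2-N_3$.

Running the code with these noises reproduces $\tY=U_2+U_3$. Each pair $(F,Z_j)$ has its true distribution, so the two marginals required for admissibility are correct. From now on we work under the new law.

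\emph{Step 3: entropy.} For fixed $\Omega$, the map $(Z,N_2,N_3)\mapsto(Z,U)$ adds to each $N_{ji}$ a function of earlier coordinates, so it preserves volume. Under either law, therefore,
\begin{align*}
h(Z,N_2,N_3|\Omega)=h(U|\Omega)+h(Z_2|F)+h(Z_3|F)-I(Z_2;Z_3|F).
\end{align*}
Only the last term has changed. It was zero and is now $I(G_2;G_3)=-\frac n2\ln(1-\mu^2)$. On the true channel, $Z_2,Z_3,Z_r,Z_d$ are independent standard Gaussian vectors. Thus
\begin{align}\label{eq:B1}
h(Z,Z_r,Z_d|\Omega)=n(e_\mu+2c_0).
\end{align}
Also $\E\|Z_r\|^2+\E\|Z_d\|^2=2\E\|N_2\|^2+2\E\|N_3\|^2=2n$, so $\sum_ih(Z_{ri},Z_{di})\le2nc_0$. Expanding \eqref{eq:B1} by the chain rule in time now proves \eqref{eq:rc2}.

\emph{Step 4: correlation of the downlink noises.} Let $\delta_j=Z_j-G_j$. By (F1), $\E\|\delta_j\|^2\le2r_j$. Since $\E\|Z_j\|^2=n$, we have $\E\langle\delta_j,G_j\rangle=-\frac12\E\|\delta_j\|^2$. Since $\delta_2$ is a function of $(F,G_2)$, we have $\E\langle\delta_2,G_3\rangle=\mu\E\langle\delta_2,G_2\rangle$, and symmetrically for $\delta_3$. Therefore
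\begin{align*}
\E\langle Z_2,Z_3\rangle\ge\mu n-\frac{1+\mu}2\big(\E\|\delta_2\|^2+\E\|\delta_3\|^2\big)\ge\mu n-(1+\mu)r.
\end{align*}
It follows that $\E\|Z_3-\mu Z_2\|^2\le n(1-\mu^2)+2\mu(1+\mu)r$. The Gaussian entropy bound and $\ln(1+u)\le u$ give \eqref{eq:rc1}.

\emph{Step 5: correlation of the uplink noises.} The means $\E[N_j|F]$ are the same under both laws. On the true channel, $N_2$ and $N_3$ are uncorrelated, and they are independent given $F$. So $\E\langle\E[N_2|F],\E[N_3|F]\rangle=0$.

Given $F$, the vector $N_j=U_j-X_j$ is a function of $G_j$. Applying (F2) to each coordinate yields
\begin{align*}
\E\langle N_2,N_3\rangle\ge-\frac\mu2(v_2+v_3)\ge-\frac{\mu r}2.
\end{align*}
Hence $\E\|Z_d\|^2\le n+\mu r$ and $h(Z_d)\le nc_0+\mu r/2$. Together with \eqref{eq:B1}, this proves \eqref{eq:rc3}. In particular, $h(Z,Z_r|\Omega)$ is finite, and the law is admissible. \hfill$\square$

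\section{Proof of Lemma \ref{lem:blocks}}\label{app:blocks}
We first state the encoding that we need. Apart from using addition over the integers, it is the two-party case of the theorem of \cite{BEGI}. For completeness we include a proof. It follows the known route of combining the encoding of a product of bits from \cite{HIKR} with secret sharing to remove leakage.

\begin{lemma}\label{lem:are}
Let $k$ be a function on a finite set $\cU_2\times\cU_3$, and let $\delta>0$. There are independent uniform variables $\omega_2,\omega_3$ on finite sets and integer vectors $e_j(u_j,\omega_j)$ with the following properties. For every $(u_2,u_3)$, a fixed decoder recovers $k(u_2,u_3)$ from $\Sigma=e_2+e_3$ with probability at least $1-\delta$. The law of $\Sigma$ is within total variation $\delta$ of a law that depends only on $k(u_2,u_3)$.
\end{lemma}
\begin{proof}
We may encode the bits of $k$ independently, so let $k$ be a bit. In the space $\mathcal V=\mathbb F_2^{\cU_3}$, let $f=k(u_2,\cdot)$ and let $g$ be the indicator of $u_3$. Then $k=\langle f,g\rangle$.

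User 3 draws $g_1,\dots,g_J\in\mathcal V$ uniformly subject to having sum $g$. User 2 draws bits $\zeta_1,\dots,\zeta_J$ uniformly subject to having sum $0$. Consider the array of bits
\begin{align*}
B_{i,v}=(\langle f,v\rangle+\zeta_i)\cdot\mathbf 1\{v=g_i\},\qquad 1\le i\le J,\quad v\in\mathcal V.
\end{align*}
The bits $z_i=\langle f,g_i\rangle+\zeta_i$ are uniform subject to having sum $k$, and they are independent of $(g_1,\dots,g_J)$. Row $i$ of the array is zero if $z_i=0$, and is the indicator of $g_i$ if $z_i=1$. So the parity of the array is $k$.

Any $J-1$ of the $g_i$ are i.i.d.\ uniform, and all $z_i$ equal 1 with probability at most $2^{1-J}$. The array is therefore within total variation $2^{1-J}$ of the array obtained with i.i.d.\ uniform $g_i$. The law of the latter depends only on $k$.

Each entry is the product of a bit known to user 2 and a bit known to user 3. For each entry, a user takes the integer $0$ if its bit is 1, and a fresh uniform element of $\{0,\dots,Q-1\}$ otherwise. User 2 also adds $Q\chi$, with $\chi$ fresh and uniform on the same set.

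The residue of the sum modulo $Q$ is $0$ if the entry is 1, and is uniform otherwise. The quotient is $\chi$ plus a carry bit. Given the two integers, it is within total variation $1/Q$ of $\chi$. The decoder reads an entry as 1 exactly when its residue is $0$. Both the error probability and the total variation distance are at most $2^{1-J}+J|\mathcal V|/Q$. We choose $J$ and then $Q$ large.
\end{proof}

\emph{Step 1: a discrete pair.} Let $(G_2,G_3)$ be a centered Gaussian pair with correlation $\rho$ and standard deviations $h_j-2\sqrt p$. As $p\to0$, the variance of $G_2+G_3$ tends to $\tau(1+\kappa\rho)$. Let $\Theta_j$ be the integer nearest to $G_j/\Delta$. Then $I(\Theta_2;\Theta_3)\le I_\rho$ and $H(\Theta_2,\Theta_3)\ge h(G_2,G_3)-2\log\Delta$.

Let $\beta$ be the regression coefficient of $G_2$ on $G_2+G_3$. Adding a uniform dither and using the Gaussian entropy bound, we get, as $\Delta\to0$,
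\begin{align*}
H(\Theta_2|\Theta_2+\Theta_3)&\le\tfrac12\log2\pi e\Big(\E\big(\Theta_2-\beta(\Theta_2+\Theta_3)\big)^2+\tfrac1{12}\Big)\\
&=h(G_2|G_2+G_3)-\log\Delta+o(1).
\end{align*}
So $H(\Theta_2+\Theta_3)\ge h(G_2+G_3)-\log\Delta-o(1)$.

Choose $p$ small, and then $p'$ and $\Delta$ so small that \eqref{eq:small} holds and
\begin{align}
&\Delta^2\E\Theta_j^2<(h_j-\sqrt p)^2,\qquad I(\Theta_2;\Theta_3)<I_\rho+\epsilon,\nonumber\\
&H(\Theta_2+\Theta_3)>\frac12\log\frac{2\pi e\tau}{\Delta^2}+\gamma+I_\rho-\epsilon.\label{eq:C1}
\end{align}
These inequalities are strict. By truncating and perturbing the law, we may therefore assume that it has finite support and rational probabilities.

\emph{Step 2: the index.} Let $L$ be a large multiple of the denominators, and write $I=I(\Theta_2;\Theta_3)$. Let $\cU_j$ be the set of length-$L$ sequences with the type of $\Theta_j$.

Fix $(u_2,u_3)\in\cU_2\times\cU_3$. For a uniform random permutation $\pi$ of the coordinates, $(u_2,\pi u_3)$ has the joint type of $(\Theta_2,\Theta_3)$ with probability $2^{-LI-O(\log L)}$. There are $2^{O(L)}$ pairs. By the union bound, some $M=2^{LI+O(\log L)}$ permutations $\pi_1,\dots,\pi_M$ include a suitable one for every pair. Let $k(u_2,u_3)$ be the index of the first suitable one.

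Apply Lemma \ref{lem:are} to $k$ with $\delta=1/L$, and let $\hat k\in\{1,\dots,M\}$ be the decoded value. Take $u_j$ uniform on $\cU_j$, and set
\begin{align*}
D_j=(u_j,\omega_j),\qquad t_2=u_2,\qquad t_3=\pi_{\hat k}u_3.
\end{align*}
For large $L$, the bounds on $\|t_j\|$ and on the range of $\hat k$ follow from \eqref{eq:C1}.

\emph{Step 3: the entropy of the sum.} Write $u=(u_2,u_3)$. We can couple $\Sigma$ with a variable $\Sigma'$ that is independent of $u$ given $k$, so that $\Pr(\Sigma\neq\Sigma')\le\delta$. Conditioning on whether the two are equal gives
\begin{align*}
H(u|\Sigma)&\ge H(u|\Sigma')-1-\delta\log|\cU_2\times\cU_3|\\
&\ge H(u)-\log M-O(1)=LH(\Theta_2,\Theta_3)-O(\log L).
\end{align*}
If $\hat k=k$, then $(u_2,s)$ has the joint type of $(\Theta_2,\Theta_2+\Theta_3)$. In addition, $(u_2,s,\hat k)$ determines $u_3$. Counting a conditional type class gives
\begin{align*}
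H(u|\Sigma,s)\le LH(\Theta_2|\Theta_2+\Theta_3)+O(1).
\end{align*}
Since $s$ is a function of $(u,\Sigma)$,
\begin{align*}
H(s|\Sigma)=H(u|\Sigma)-H(u|\Sigma,s)\ge LH(\Theta_2+\Theta_3)-O(\log L).
\end{align*}
For large $L$, this and \eqref{eq:C1} prove \eqref{eq:fresh}. \hfill$\square$

\end{document}
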